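\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\val}{\mathop{\rm val}\nolimits}
\newcommand{\OPT}{{\rm OPT}}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Min-Cost Multiflows in Node-Capacitated\\
Undirected Networks in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We are given an undirected graph of size $m$ with a set $T$ of terminals and
with polynomially bounded nonnegative integer capacities and costs on its
nodes. A \emph{multiflow} is a fractional packing of paths, each joining two
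distinct terminals. Babenko and Karzanov proved that the problem of finding a
cheapest multiflow of maximum value has half-integer optimal primal and dual
solutions, and that it is solvable in polynomial time.

We show that such solutions can be found in $m^{1+o(1)}$ time, for any number
of terminals. The algorithm for the optimal value and the dual solution is
deterministic, and the one for the primal solution is Las Vegas. This matches
the bound for single-commodity flows. It is new even for zero costs, where the
dual problem is the linear relaxation of node multiway cut, and even for
capacities and costs on edges.
\end{abstract}

\bigskip
\noindent\emph{Keywords}: minimum cost multiflow, node multiway cut, interior
point method, min-ratio cycle

\section{Introduction}

\subsection{Multiflows}

Let $G=(VG,EG)$ be a simple undirected graph and let $T\subseteq VG$ be a set
of \emph{terminals}. We put $n:=|VG|$, $m:=|VG|+|EG|$ and $k:=|T|$. A
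\emph{$T$-walk} is a walk whose two ends are distinct terminals. A
\emph{$T$-path} is a $T$-walk that repeats no node and contains no third
terminal. Every $T$-walk contains a $T$-path. For a function $w$ on $VG$ and a
walk or node set $P$, we write $w(P)$ for the sum of $w$ over the nodes of $P$,
counted with multiplicity.

A \emph{multiflow} $F$ gives a weight $F(P)\in\Q_+$ to each $T$-path $P$. Its
\emph{value} $\val(F)$ is the total weight, and its \emph{load} $\hat F(v)$ at a
node $v$ is the total weight of the paths containing $v$. Given capacities
$c\colon VG\to\Z_+$ and costs $a\colon VG\to\Z_+$, the multiflow is
\emph{feasible} if $\hat F\le c$, and its \emph{cost} is $a(F):=a\cdot\hat F$.
It is \emph{half-integer} if all its weights lie in $\frac12\Z$. Our subject is
the following problem.
\begin{itemize}
\item[($N$)] \emph{Among the feasible multiflows of maximum value, find one of
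minimum cost.}
\end{itemize}
Let ($E$) be the same problem with capacities and costs on edges. It becomes a
special case of ($N$) when each edge is subdivided by a node.

\subsection{Previous results}

For $k=2$, problem ($N$) is a min-cost flow problem. For polynomially bounded
data it is solvable in $m^{1+o(1)}$ time by the algorithm of Chen, Kyng, Liu,
Peng, Probst Gutenberg and Sachdeva~\cite{CKL22}, which was made deterministic
in~\cite{BCK23}. The known bounds for more terminals are much larger. Below,
$U$ is the largest capacity or cost and ${\rm MF}(n,m)$ is the time of one
maximum flow computation.

Problem ($E$) with zero costs has a half-integer optimum, by Lov\'asz~\cite{Lov76}
and Cherkassky~\cite{Che77}, and reduces to maximum flow computations on
$O(\log k)$ levels of recursion~\cite{IKN98}. For arbitrary costs, Karzanov
proved half-integrality~\cite{Kar79} and strongly polynomial
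solvability~\cite{Kar94}. Scaling algorithms were given by Goldberg and
Karzanov~\cite{GK97} and by Hirai~\cite{Hir15}; the latter runs in
$O(n\log(nU)\,{\rm MF}(kn,km))$ time.

For ($N$) with zero costs, dual half-integrality is due to Garg, Vazirani and
Yannakakis~\cite{GVY04}, and primal half-integrality to Pap~\cite{Pap07}.
Babenko and Karzanov~\cite{BK08} solve this case with $O(n^2\log^2n\log U)$
maximum flow computations, and Hirai~\cite{Hir18} solves it in $O(mn^3\log k)$
time. Faster methods exist for unit capacities~\cite{BA17,IYY18}.

The general problem ($N$) was studied by Babenko and Karzanov~\cite{BK12}. They
proved primal and dual half-integrality and obtained a strongly polynomial
algorithm from the ellipsoid method. Hirai and Ikeda~\cite{HI22} gave a
combinatorial algorithm with running time $O(mn^3k^4\log(nU))$.

One may also treat ($N$) as a general multicommodity flow problem. Linear
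programming solvers then give bounds that are at least quadratic on sparse
graphs. Approximation schemes can run in almost-linear time~\cite{CGS25}, but
their time is polynomial in the inverse of the accuracy. There is a reason for
this: solving directed two-commodity flow to high accuracy is as hard as
solving arbitrary linear programs~\cite{DKZ22}.

\subsection{New results}

We show that ($N$) can be solved exactly within the single-commodity time
bound.

\begin{theorem}\label{th:main}
Let all capacities and costs be bounded by $m^{O(1)}$. Then a half-integer
optimal solution to {\rm($N$)} can be found by a Las Vegas algorithm in
expected time $m^{1+o(1)}$. Its value, its cost, and a half-integer optimal
dual solution can be found deterministically in $m^{1+o(1)}$ time.
\end{theorem}

The dual problem is stated in Section~\ref{sec:prelim}. The bound does not
depend on $k$. An explicit list of paths may be much longer than the input, so
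the multiflow is returned in \emph{compact form}: as $\lceil\log_2k\rceil$
half-integer single-commodity flows, each going from a set of terminals to its
complement. Ordinary path decomposition turns these into $T$-paths.

The theorem covers ($E$) as well. It also gives a deterministic $m^{1+o(1)}$-time
2-approximation for the \emph{node multiway cut} problem with polynomially
bounded weights, which asks for a lightest set of non-terminal nodes meeting
all $T$-paths. Indeed, for zero costs and large terminal capacities, the
support of a half-integer optimal dual solution is such an
approximation~\cite{GVY04}. For earlier implementations of this approximation,
and for $(2+\eps)$-approximations, see~\cite{Hir18,CM16}.

Our approach is as follows. If terminals are encoded by binary strings, then
($N$) becomes a problem with $O(\log k)$ commodities that share the capacities.
We apply to it an interior point method whose steps are min-ratio cycles, as
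in~\cite{CKL22}. Such a method stalls at a point where each commodity has its
own dual node lengths, and these lengths agree only up to a small relative
error. In general this yields only an approximate solution. We add redundant
commodities, together with moves that transfer a path from one commodity to
another. Our main structural result, Proposition~\ref{prop:patch}, says that
the different lengths can then be patched into a single length function. The
error of this function on a $T$-path is a small fraction of the \emph{slack} of
the path, however long the path is. The patching needs a separate commodity for
each terminal, but only on part of the graph. We create these commodities on
demand and bound their total size by an amortized argument.

Several ingredients are borrowed. The dynamic min-ratio cycle structure
of~\cite{CKL24} is used as a black box. Inserting arcs during an interior point
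method goes back to~\cite{BLS23}. Splitting terminals by binary digits is a
well-known device (see, e.g.,~\cite{LP20}), and our auxiliary digraph is
skew-symmetric in the sense of~\cite{GK04}. The final rounding adapts ideas
from~\cite{BK12,HMNT93,KS01,DS08}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parametric problem and its dual}

As in~\cite{Kar94,BK12}, we fix $\lambda\in\Z_+$ and work with the following
pair of dual linear programs.
\begin{itemize}
\item[($N_\lambda$)] \emph{Maximize $\Phi(F):=\lambda\val(F)-a(F)$ over the
feasible multiflows $F$.}
\item[($D_\lambda$)] \emph{Minimize $c\cdot l$ over the functions
$l\colon VG\to\Q_+$ such that $(a+l)(P)\ge\lambda$ for each $T$-path $P$
(equivalently, for each $T$-walk $P$).}
\end{itemize}
Let $\OPT$ denote their common optimal value.

\begin{theorem}[{\cite[Theorem 2.1]{BK12}}]\label{th:BK}
Problem {\rm($N_\lambda$)} has a half-integer optimal solution. This remains
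true for nonnegative rational $a$ and $\lambda$.
\end{theorem}

In particular, the maximum value of a feasible multiflow is a half-integer,
being the optimum for $a=0$ and $\lambda=1$. No feasible multiflow costs more
than $c\cdot a$. Hence for $\lambda=2c\cdot a+1$, each half-integer optimal
solution to ($N_\lambda$) solves ($N$). By the dual of ($N$) we mean
($D_\lambda$) for this $\lambda$. The optima of these two parametric problems
determine the value and the cost in ($N$). So Theorem~\ref{th:main} follows
from the next statement.

\begin{theorem}\label{th:param}
Let $c,a,\lambda$ be bounded by $m^{O(1)}$. A half-integer optimal solution to
{\rm($D_\lambda$)} can be found deterministically in $m^{1+o(1)}$ time. A
half-integer optimal solution to {\rm($N_\lambda$)} can be found, in compact
form, in expected time $m^{1+o(1)}$.
\end{theorem}

Most of the work lies in obtaining solutions of high accuracy.

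\begin{theorem}\label{th:approx}
Let $c,a,\lambda$ and $1/\eta$ be bounded by $m^{O(1)}$, where $0<\eta\le1$. In
deterministic $m^{1+o(1)}$ time one can find
\begin{itemize}
\item[\rm(i)] a feasible solution $l$ to {\rm($D_\lambda$)} with
$c\cdot l\le\OPT+\eta$;
\item[\rm(ii)] provided that $a\ge1$, a function $x$ on $VG$ such that some
feasible multiflow $F$ satisfies $\Phi(F)\ge\OPT-\eta$ and
$|x(v)-\hat F(v)|\le\eta$ for all $v$.
\end{itemize}
\end{theorem}

We prove Theorem~\ref{th:approx} in Sections~\ref{sec:red}--\ref{sec:patch} and
deduce Theorem~\ref{th:param} in Section~\ref{sec:exact}.

Nodes of zero capacity can be deleted, with $l:=\lambda$ on them. After that,
components with fewer than two terminals can be deleted, with $l:=0$ on them.
So we assume that $c\ge1$ and that each node lies on a $T$-walk. We also assume
that $m$ is sufficiently large.

\subsection{Min-cost flows and min-ratio cycles}

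We use two algorithmic results, and we adopt their model of computation, in
which numbers have polylogarithmically many bits.

\begin{theorem}[\cite{CKL22,BCK23}]\label{th:mcf}
A min-cost flow problem of size $N$ with integer data bounded by $N^{O(1)}$ can
be solved deterministically in $N^{1+o(1)}$ time.
\end{theorem}

The same bound then holds for single-source distances in a digraph without
negative cycles: send one unit from the source to every vertex and read the
distances off the support of an optimal flow. Doing this in the residual graph
gives integer optimal dual potentials for a min-cost flow problem.

A \emph{circulation} in a digraph is a function on the arcs, of arbitrary sign,
that obeys the conservation law at every vertex. Suppose each arc $e$ has a
\emph{gradient} $g(e)$ and a \emph{length} $\ell(e)>0$. For a circulation
$\Delta$, put $\|\Delta\|:=\sum_e\ell(e)|\Delta(e)|$.

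\begin{theorem}[\cite{CKL24}; see also~\cite{KMPS26}]\label{th:solver}
There are $\gamma=N^{o(1)}$ and a deterministic data structure with the
following properties. It has parameters $q,\beta\in(0,1)$ and holds a digraph
with at most $N$ vertices and arcs. The numbers $|g(e)|$, $\ell(e)$,
$1/\ell(e)$, $1/q$, $1/\beta$ are bounded by $N^{O(1)}$. It implicitly
maintains a circulation $\phi$, initially zero, under these operations.
\begin{itemize}
\item \textsc{Update}: insert an arc with zero flow, or change the length and
gradient of an arc. The flow on this arc is reported.
\item \textsc{Step}: either add to $\phi$ a circulation $\Delta$ with
$\|\Delta\|\le\beta$ and $g\cdot\Delta\le-q\beta$, and report the flow on some
arcs; or certify that $|g\cdot\Delta|\le\gamma q\|\Delta\|$ for all
circulations $\Delta$.
\end{itemize}
After each operation, every arc satisfies
$\ell(e)|\phi(e)-\tilde\phi(e)|\le\beta$, where $\tilde\phi(e)$ is its last
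reported flow. A sequence of $t\le N^{O(1)}$ operations takes $(N+t)N^{o(1)}$
time, including the reports.
\end{theorem}

This is the min-ratio cycle solver of~\cite{CKL24} with quality $q$, step size
$q\beta$ and accuracy $\beta$. It consists of their fully dynamic min-ratio
cycle structure and dynamic trees that hold the flow. To change an arc, one
deletes it, stores its flow aside, and inserts a new copy.

\section{Reduction to circulations}\label{sec:red}

\subsection{Auxiliary layered digraph}

Let $b:=\max\{5,\lceil\log_2k\rceil\}$ and $\Omega:=\{0,1\}^b$. We identify the
terminals with elements of $\Omega$ that are pairwise distinct on the first
$\lceil\log_2k\rceil$ coordinates. For $X\subseteq\Omega$, write
$\bar X:=\Omega-X$. A \emph{half} is a subset of $\Omega$ obtained by fixing
one coordinate. A set $X\ne\emptyset,\Omega$ is \emph{coarse} if membership in
$X$ depends on at most four coordinates. There are $2b$ halves and $O(b^4)$
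coarse sets.

Each node $v$ has a \emph{list} $L(v)\subseteq T$, which will grow during the
algorithm. The \emph{layers} at $v$ are all coarse sets, and the sets $\{s\}$
and $\Omega-\{s\}$ for $s\in L(v)$. Informally, flow in layer $X$ has started
at a terminal in $X$ and must end at a terminal outside $X$.

The digraph $\Gamma$ has a \emph{root} $r$, and two vertices $v^-_X,v^+_X$ for
each node $v$ and each layer $X$ at $v$. Its arcs are:
\begin{itemize}
\item a \emph{node arc} $v^-_X\to v^+_X$ of cost $a(v)$, for each layer $X$ at
$v$;
\item \emph{edge arcs} $u^+_X\to v^-_X$ and $v^+_X\to u^-_X$ of cost 0, for
each edge $uv$ and each layer $X$ at both $u$ and $v$;
\item \emph{switch arcs} $v^-_X\to v^-_Y$ and $v^+_X\to v^+_Y$ of cost 0, for
layers $X\subsetneq Y$ at $v$ of which at least one is coarse;
\item an \emph{entry arc} $r\to s^-_X$ of cost $-\lambda/2$, for each terminal
$s$ and layer $X\ni s$ at $s$;
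\item an \emph{exit arc} $t^+_X\to r$ of cost $-\lambda/2$, for each terminal
$t$ and layer $X\not\ni t$ at $t$.
\end{itemize}
We denote the cost of an arc $e$ by $a(e)$. For a circulation $f$ in $\Gamma$,
let $a(f):=\sum_ea(e)f(e)$, and let the \emph{load} $\hat f(v)$ be the sum of
$f$ over the node arcs at $v$. The switch arcs form an acyclic graph, so every
directed cycle of $\Gamma$ contains a node arc.

A \emph{lift} is a directed walk in $\Gamma$ from $r$ to $r$ that does not meet
$r$ in between. The layers along a lift can only grow. Hence its last terminal
differs from its first one, and its image in $G$ is a $T$-walk $P$; we call it
a lift \emph{of} $P$. Conversely, let $P$ be a $T$-walk from $s$ to $t$. A half
$H$ \emph{separates} $P$ if $s\in H$ and $t\notin H$. Such a half exists, and
we denote by $P_H$ the lift of $P$ that stays in layer $H$.

Define the \emph{mirror} map by $r^*:=r$ and $(v^\pm_X)^*:=v^\mp_{\bar X}$. For
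an arc $e$ from $z_1$ to $z_2$, there is an arc $e^*\ne e$ of the same cost
from $z_2^*$ to $z_1^*$. We write $[e]:=\{e,e^*\}$. The mirror image of $P_H$
is the lift of the reverse of $P$ in layer $\bar H$.

\subsection{Prices and moves}

An \emph{item} is a node of $G$ or a pair $[e]$. Items stand for the capacity
constraints and the nonnegativity constraints, respectively. A \emph{price
function} gives a number $p(i)>0$ to each item $i$. We write $p(e)$ for
$p([e])$, and $p(Q)$ for the sum of $p(e)$ over the arcs of a walk $Q$ in
$\Gamma$, with multiplicity. Prices of nodes do not enter $p(Q)$.

The \emph{move graph} $\calM$ is the disjoint union of digraphs $\Gamma_0$ and
$\Gamma_H$, one for each half $H$. Here $\Gamma_0$ is a copy of $\Gamma$. The
digraph $\Gamma_H$ is a copy of $\Gamma$ without the entry arcs at terminals in
$\bar H$ and the exit arcs at terminals in $H$. For a non-switch arc $e$ of
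$\Gamma_H$, let $e_H$ be the arc of $\Gamma$ obtained by changing the layer of
$e$ to $H$.

Each arc of $\calM$ has a cost, a \emph{plus item}, and possibly a \emph{minus
item}.
\begin{itemize}
\item The copy of $e$ in $\Gamma_0$ has cost $a(e)$ and plus item $[e]$. If $e$
is a node arc at $v$, it has minus item $v$.
\item The copy of $e$ in $\Gamma_H$ has cost 0 and plus item $[e]$. If $e$ is
not a switch arc, it has minus item $[e_H]$.
\end{itemize}
The two items of an arc may coincide.

A circulation $\phi$ in $\calM$ \emph{induces} a circulation $f$ in $\Gamma$ as
follows. A unit on the copy of $e$ in $\Gamma_0$ adds one to $f(e)$. A unit on
the copy of $e$ in $\Gamma_H$ adds one to $f(e)$ and, unless $e$ is a switch
arc, subtracts one from $f(e_H)$. The subtracted function is a circulation,
since it arises by merging all layers into $H$. Thus a move in $\Gamma_H$
transfers flow between layer $H$ and other layers, and changes neither the
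loads nor the cost. Consequently, $f$ and $\phi$ have the same cost.

Given prices $p$, an arc of $\calM$ with cost $\alpha$, plus item $i$ and minus
item $j$ receives the gradient and length
\begin{equation}\label{eq:grad}
g:=\alpha-p(i)+p(j),\qquad \ell:=p(i)+p(j),
\end{equation}
where $p(j)$ is omitted if there is no minus item. Fix $\kappa:=10^{-3}$. We
call $p$ \emph{stationary} if
\begin{equation}\label{eq:stat}
|g\cdot\Delta|\le\kappa\|\Delta\|\qquad\mbox{for every circulation $\Delta$ in
$\calM$.}
\end{equation}

It remains to say which terminals the lists should contain. For a node $v$ and
a half $H$, we define a \emph{candidate} $s(v,H)\in H$ digit by digit. Take a
coordinate other than the one that defines $H$, and let $X,\bar X$ be its two
halves. Compare the prices of the switch arcs
\begin{equation}\label{eq:probe}
v^+_{H\cap X}\to v^+_H\qquad\mbox{and}\qquad v^+_{H\cap\bar X}\to v^+_H.
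\end{equation}
The candidate lies in $X$ if the first arc is cheaper, and in $\bar X$ if the
second one is; ties are broken by a fixed rule. The arcs~\eqref{eq:probe} are
called \emph{probes} at $v$. An item contains at most one probe, and a probe
affects only one candidate. The lists are \emph{complete} if each candidate
$s(v,H)$ that is a terminal belongs to $L(v)$.

The algorithm rests on the following fact.

\begin{prop}\label{prop:patch}
Suppose that $p$ is stationary and the lists are complete. Then there is a
function $l$ on $VG$ such that:
\begin{itemize}
\item[\rm(i)] $|l(v)-p(v)|\le\kappa p(v)$ for each node $v$;
\item[\rm(ii)] $\lambda\le(a+l)(P)\le\lambda+2p(Q)$ for each $T$-walk $P$ and
each lift $Q$ of $P$;
\item[\rm(iii)] for each directed cycle $C$ in $\Gamma-r$, the sum of $a+l$
over the node arcs of $C$ is at most $2p(C)$.
\end{itemize}
If $\Gamma$ has size $m^{1+o(1)}$ and the prices, as well as their common
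denominator, are bounded by $m^{O(1)}$, then $l$ can be found deterministically
in $m^{1+o(1)}$ time.
\end{prop}

We postpone its proof to Section~\ref{sec:patch} and first derive
Theorem~\ref{th:approx} from it.

\section{Solving ($N_\lambda$) to high accuracy in almost-linear time}
\label{sec:alg}

\subsection{The algorithm}

The algorithm maintains the lists, a circulation $\phi$ in $\calM$, a number
$\mu>0$, and a small \emph{offset} $o_i\ge0$ for each item $i$. Let $f$ be the
circulation induced by $\phi$. The \emph{margins} of the items are
\[
\xi_v:=o_v+c(v)-\hat f(v),\qquad \xi_{[e]}:=o_{[e]}+f(e)+f(e^*).
\]
So a unit of $\phi$ on an arc raises the margin of its plus item by one and
lowers that of its minus item by one.

Let $d_i\ge1$ be the number of times $i$ occurs as a plus or minus item in
$\calM$. The \emph{weight} of $i$ is
\[
\omega_i:=\begin{cases}
d_i+\Lambda\deg_G(v)&\mbox{if $i$ contains a probe at $v$,}\\
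d_i&\mbox{otherwise,}
\end{cases}
\]
where the integer $\Lambda=m^{o(1)}$ will be chosen in Lemma~\ref{lm:count}.
The total weight $M:=\sum_i\omega_i$ grows with the lists. Progress is measured
by the function
\[
\Psi:=\frac{a(f)+\OPT}{\mu}+\sum_i\omega_i\ln\frac{W}{\xi_i},
\qquad\mbox{where }W:=3c(VG).
\]
It is used only in the analysis.

For each item we store an approximation $\pi_i$ of $\omega_i/\xi_i$, and we
define the prices by $p(i):=\mu\pi_i$. The circulation $\phi$ is held in the
structure of Theorem~\ref{th:solver}, which is given the gradients and
lengths~\eqref{eq:grad} divided by $\mu$. Whatever the lists are, $\calM$ has
size $m^{O(1)}$. So we can fix in advance a value $\gamma=m^{o(1)}$,
$\gamma\ge1$, that is valid for all sizes that may occur. Put
\[
q:=\kappa/\gamma,\qquad \beta:=q/100.
\]
We also use a small number $\tau=m^{-O(1)}$, specified in
Subsection~\ref{ssec:gap}.

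To \emph{refresh} an item $i$ means to do the following.
\begin{enumerate}
\item Read $\phi$ on all arcs in which $i$ occurs, and add $\tau$ to $o_i$.
Record the resulting margin and the current weight as $\xi_i^\circ$ and
$\omega_i^\circ$.
\item Set $\pi_i$ to $\omega_i^\circ/\xi_i^\circ$, rounded to $O(\log m)$
significant bits with relative error at most $\beta$. Update the arcs in which
$i$ occurs.
\item If $i$ contains a probe at $v$, recompute the candidate that it affects.
If this candidate is a terminal outside $L(v)$, add it to $L(v)$ and extend
$\Gamma$ and $\calM$. The new arcs carry no flow. The new items get offset 0
and are refreshed at once.
\end{enumerate}
Let $\tilde\xi_i$ be the margin computed from the reported values $\tilde\phi$
in place of $\phi$. It is maintained with $O(1)$ operations per report. An item
is \emph{due} if
\[
\omega_i>(1+\beta)\omega_i^\circ\qquad\mbox{or}\qquad
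|\tilde\xi_i-\xi_i^\circ|>4\beta\xi_i^\circ.
\]

At the start, the lists are empty, $\phi$ and the offsets are zero, and $\mu$
is the least power of two that is at least $\lambda c(VG)+1$. All items are
refreshed, with part~3 postponed until all prices are defined.

The algorithm then runs in \emph{stages}. In a stage it repeatedly refreshes
due items until none is left, and calls \textsc{Step}. The stage ends when
\textsc{Step} returns a certificate. At that moment $p$ is stationary and the
lists are complete. If $\mu>\eta/m^2$, we halve $\mu$, update all gradients,
and begin the next stage. Otherwise we compute $l$ by
Proposition~\ref{prop:patch} and output $l':=\min\{l,\lambda\}$ and
$x:=\hat f$. There are $O(\log m)$ stages, and $\mu>\eta/(2m^2)$ throughout.

By a \emph{step} we mean a call of \textsc{Step} that changes $\phi$. If a step
changes the margins by $\Delta\xi_i$, then the choice of lengths gives
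\begin{equation}\label{eq:move}
\sum_i\pi_i|\Delta\xi_i|\le\beta.
\end{equation}
Each arc in which $i$ occurs has length at least $\pi_i$ in the data structure.
Therefore
\begin{equation}\label{eq:est}
|\tilde\xi_i-\xi_i|\le d_i\beta/\pi_i\le2\beta\xi_i^\circ
\qquad\mbox{whenever }\omega_i\le(1+\beta)\omega_i^\circ.
\end{equation}

\begin{lemma}\label{lm:step}
From its first refresh on, each item has margin at least $\tau/2$. Each step
decreases $\Psi$ by at least $q\beta/2$.
\end{lemma}

\begin{proof}
No item is due before a step, so $|\xi_i-\xi_i^\circ|\le6\beta\xi_i^\circ$
by~\eqref{eq:est}. By~\eqref{eq:move} and $\omega_i^\circ\ge1$, the step
changes $\xi_i$ by at most $2\beta\xi_i^\circ$. Hence
$|\xi_i-\xi_i^\circ|\le8\beta\xi_i^\circ$ on the whole segment between the old
and the new circulation. By induction, margins are nonnegative before each
refresh. So $\xi_i^\circ\ge\tau$ and $\xi_i\ge\tau/2$.

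On the same segment, $|\omega_i/\xi_i-\pi_i|\le11\beta\pi_i$. The gradient given
to the data structure is the gradient of $\Psi$ with $\pi_i$ in place of
$\omega_i/\xi_i$. So by~\eqref{eq:move}, the change in $\Psi$ is at most
$-q\beta+11\beta^2\le-q\beta/2$.
\end{proof}

\subsection{Estimating the duality gap}\label{ssec:gap}

In this subsection we assume that at most $m^2$ refreshes have been made so
far. Lemma~\ref{lm:count} will show that this always holds. The sum of all
offsets is then at most $\delta:=\tau m^2$. We call a quantity
\emph{negligible} if its absolute value is at most $\tau m^{O(1)}$, with an
exponent that does not depend on $\tau$ or $\Lambda$. We choose $\tau$ so small
that all negligible quantities below are less than $\eta/(10m^2)$, and hence
less than $\mu$.

\begin{lemma}\label{lm:feas}
There are a nonnegative circulation $f'$ in $\Gamma$, a feasible multiflow $F$,
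and a function $z\ge0$ on $VG$ such that $f'(e)\le\xi_{[e]}/2$ for each arc $e$
and, up to negligible errors,
\begin{equation}\label{eq:decomp}
\hat f=\hat{f'}=\hat F+z,\qquad a(f)=a(f')=-\Phi(F)+a\cdot z.
\end{equation}
Moreover, all margins are at most $W$, and $\Psi\ge-1$.
\end{lemma}

\begin{proof}
The function $\bar f(e):=(f(e)+f(e^*))/2$ is a circulation with the same loads
and cost as $f$. The nonnegative function $e\mapsto\xi_{[e]}/2$ exceeds
$\bar f$ by at most $\delta$ in total. Hence it decomposes into simple directed
cycles and simple directed paths, where the paths have total weight at most
$\delta$. Let $f'$ be the sum of the cycles. It differs negligibly from
$\bar f$. Since the margins of nodes are positive,
$\hat{f'}\le c+\delta\le(1+\delta)c$.

The cycles through $r$ are lifts. Replace each of them by a $T$-path contained
in its image, and divide its weight by $1+\delta$. This gives a feasible
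multiflow $F$. Put $z:=\hat{f'}-(1+\delta)\hat F\ge0$. Then
$a(f')=-(1+\delta)\Phi(F)+a\cdot z$, and~\eqref{eq:decomp} follows.

Each cycle contains a node arc, so $f'(e)\le(1+\delta)c(VG)$ for every arc $e$.
Also $\hat{f'}\ge0$. Thus all margins are at most $W$. Finally,
\eqref{eq:decomp} gives $a(f)+\OPT\ge-\mu$, whence $\Psi\ge-1$.
\end{proof}

\begin{lemma}\label{lm:gap}
At the end of a stage, let $l$ be as in Proposition~\ref{prop:patch}. Then
$l':=\min\{l,\lambda\}$ is feasible for {\rm($D_\lambda$)}, and
\[
a(f)+\OPT\le a(f)+c\cdot l'\le5\mu M.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:patch}(i),(ii), $l$ is feasible, and therefore so is
$l'$. This gives the first inequality. Apply parts (ii) and (iii) of the
proposition to the cycles that make up $f'$. We obtain
\[
a(f')+l\cdot\hat{f'}\le2\sum_ep(e)f'(e)\le2\sum_{[e]}p(e)\xi_{[e]}.
\]
Up to a negligible error, $c(v)\le\hat{f'}(v)+\xi_v$. Since
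$0\le l'\le\lambda$ and $l'(v)\le l(v)\le2p(v)$, it follows that
$c\cdot l'\le l\cdot\hat{f'}+2\sum_vp(v)\xi_v$, again up to a negligible error.
Adding the two estimates and using $p(i)\xi_i\le2\mu\omega_i$, we get
$a(f)+c\cdot l'\le4\mu M+\mu$.
\end{proof}

\subsection{Bounding the lists and the running time}

Longer lists cause more steps, and more steps cause longer lists. The large
weight of the probes keeps this feedback under control. Let $S$ be the number
of steps made so far. Let $R$ be the sum, over all refreshes made so far, of
the weight of the refreshed item at that time.

\begin{lemma}\label{lm:count}
For a suitable $\Lambda=m^{o(1)}$, the numbers $M,S,R$ are at most $m^{1+o(1)}$
throughout the algorithm.
\end{lemma}

\begin{proof}
Consider a moment at which at most $m^2$ refreshes have been made. We first
bound the increases of $\Psi$. Its first term is initially at most 1. Each unit
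of weight, whether present initially or added later, contributes at most
$\ln(2W/\tau)=O(\log m)$ when it appears. Raising an offset decreases $\Psi$.
Halving $\mu$ adds at most $5M$, by Lemma~\ref{lm:gap}. Since $\Psi\ge-1$,
Lemma~\ref{lm:step} yields
\[
S=O\bigl(M\log m/(q\beta)\bigr).
\]

Next we bound $R$. Consider a refresh of $i$ that is its first one or has
$\omega_i>(1+\beta)\omega_i^\circ$. Then $\omega_i$ is at most $2/\beta$ times
the weight gained by $i$ since its previous refresh, a new item having gained
all its weight. These refreshes contribute at most $2M/\beta$ to $R$. At any
other refresh, \eqref{eq:est} gives $|\xi_i-\xi_i^\circ|\ge2\beta\xi_i^\circ$.
So the steps since the previous refresh of $i$ satisfy
\[
\sum\pi_i|\Delta\xi_i|\ge2\beta(1-\beta)\omega_i^\circ\ge\beta\omega_i.
\]
By~\eqref{eq:move}, these refreshes contribute at most $S$. Hence $R\le KM$ for
a number $K=O(q^{-2}\log m)=m^{o(1)}$ that does not depend on $\Lambda$.

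Choose $B=b^{O(1)}$ so that $M\le B\Lambda m$ when the lists are empty, and so
that adding a terminal to $L(v)$ increases $M$ by at most $B\deg_G(v)$. This is
possible because such an addition creates $O(b^4+\deg_G(v))$ arcs of $\Gamma$,
none of which is a probe. Each addition to $L(v)$ is caused by a separate
refresh of an item of weight at least $\Lambda\deg_G(v)$. Therefore
\[
M\le B\Lambda m+\frac B\Lambda R\le B\Lambda m+\frac{BK}\Lambda M.
\]
With $\Lambda:=\lceil2BK\rceil$ we get $M\le2B\Lambda m$, and the bounds on $S$
and $R$ follow.

The number of refreshes is at most $R$, which is thus less than $m^2-1$. Since
this number grows by one at a time, it never exceeds $m^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:approx}]
We use Theorem~\ref{th:solver} with $N=O(B\Lambda m)$, keeping a pool of
isolated vertices for the extensions of $\calM$. There are $S+O(\log m)$ calls
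of \textsc{Step} and $O(R+M\log m)$ calls of \textsc{Update}. The remaining
work is polylogarithmic per call or report. All margins lie between $\tau/2$
and $W$, so the numerical assumptions of Theorem~\ref{th:solver} and
Proposition~\ref{prop:patch} hold. By Lemma~\ref{lm:count}, the total time is
$m^{1+o(1)}$.

At termination, $5\mu M\le\eta/2$. By~\eqref{eq:decomp} and
Lemma~\ref{lm:gap},
\[
(c\cdot l'-\OPT)+(\OPT-\Phi(F))+a\cdot z\le\eta/2
\]
up to a negligible error. The three terms on the left are nonnegative. This
proves~(i). If $a\ge1$, then $z(v)\le a\cdot z$ for each $v$, and (ii) follows
from~\eqref{eq:decomp}.
\end{proof}

\section{Proof of Proposition~\ref{prop:patch}}\label{sec:patch}

We first extract from $p$ a separate length function for each layer. Then we
choose one layer at each node and show that the resulting lengths satisfy the
proposition.

\subsection{Potentials and layer lengths}

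Identify $\Gamma_0$ with $\Gamma$. Give each arc $e$ the weight
$\kappa\ell(e)+g(e)$, and add a reverse arc of weight $\kappa\ell(e)-g(e)$.
By~\eqref{eq:stat} there is no negative cycle. So one shortest path computation
yields a \emph{potential} $y$ on the vertices such that
\begin{equation}\label{eq:pot}
|g(e)-y(z_1)+y(z_2)|\le\kappa\ell(e)\qquad\mbox{for each arc $e$ from $z_1$ to
$z_2$.}
\end{equation}
The mirror map preserves $g$ and $\ell$ on $\Gamma_0$, so the function
$z\mapsto-y(z^*)$ also satisfies~\eqref{eq:pot}. Replacing $y$ by the average
of the two, we may assume that
\begin{equation}\label{eq:anti}
y(r)=0\qquad\mbox{and}\qquad y(v^\pm_X)=-y(v^\mp_{\bar X}).
\end{equation}

Write $g(e)-y(z_1)+y(z_2)=\sigma_e\ell(e)$. Then $|\sigma_e|\le\kappa$ and
$\sigma_{e^*}=\sigma_e$. For the node arc $e$ at $v$ in layer $X$, put
$w_X(v):=a(v)+(1-\sigma_e)p(v)$. Thus
\begin{equation}\label{eq:wX}
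w_X(v)=w_{\bar X}(v),\qquad|w_X(v)-a(v)-p(v)|\le\kappa p(v).
\end{equation}
Define the \emph{slack} of an arc $e$ from $z_1$ to $z_2$ by
\[
\rho(e):=y(z_2)-y(z_1)+\begin{cases}
w_X(v)&\mbox{if $e$ is the node arc at $v$ in layer $X$,}\\
a(e)&\mbox{otherwise.}
\end{cases}
\]
In both cases~\eqref{eq:grad} gives $\rho(e)=(1+\sigma_e)p(e)>0$. For switch
arcs this implies
\begin{equation}\label{eq:mono}
y(v^\pm_X)\le y(v^\pm_Y)\qquad\mbox{for coarse sets $X\subseteq Y$.}
\end{equation}
Along a lift $Q$ the potentials cancel, so
\begin{equation}\label{eq:excess}
\rho(Q)=\sum w_X(v)-\lambda,
\end{equation}
where the sum is over the node arcs of $Q$.

\begin{lemma}\label{lm:lifts}
Let $Q,Q'$ be lifts of the same $T$-walk. Then $p(Q')$ and $\rho(Q')$ each
differ from $p(Q)$ by at most $6\kappa p(Q)$.
\end{lemma}

\begin{proof}
Let $P$ be the $T$-walk and let $H$ separate it. The copy of $Q$ in $\Gamma_H$
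is a circulation with gradient $p(P_H)-p(Q)$ and norm $p(P_H)+p(Q)$.
By~\eqref{eq:stat}, the numbers $p(Q)$ and $p(P_H)$ are within a factor
$(1+\kappa)/(1-\kappa)$ of each other. The same holds for $Q'$. It remains to
use $|\rho(Q')-p(Q')|\le\kappa p(Q')$.
\end{proof}

The bound~\eqref{eq:wX} is too weak at a node of large length. The next lemma
bounds the disagreement between layers independently of that length.

\begin{lemma}\label{lm:cross}
Let $P,P'$ be $T$-walks through a node $v$, separated by halves $H,H'$,
respectively. Then
\[
|w_H(v)-w_{H'}(v)|\le12\kappa\bigl(p(P_H)+p(P'_{H'})\bigr).
\]
\end{lemma}

\begin{proof}
Let $P$ go from $s$ to $t$, and $P'$ from $s'$ to $t'$. Reversing $P'$ and
complementing $H'$ changes neither side of the inequality. Doing so if $s=t'$
or $s'=t$, we may assume that $\{s,s'\}\cap\{t,t'\}=\emptyset$.

Three coordinates suffice to distinguish the distinct strings among
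$s,s',t,t'$. Let $Z$ consist of the strings that agree with $s$ or with $s'$ on
these coordinates. Then $Z$ contains $s,s'$ and avoids $t,t'$. The sets $Z$,
$Z\cap H$ and $Z\cup H$ are coarse.

Fix an occurrence of $v$ on $P$. Consider two lifts of $P$ that use layer
$Z\cap H$ before this occurrence and layer $Z\cup H$ after it. One of them
passes $v$ in layer $H$, and the other in layer $Z$. By~\eqref{eq:excess} their
slacks differ by $w_H(v)-w_Z(v)$. Lemma~\ref{lm:lifts} now gives
$|w_H(v)-w_Z(v)|\le12\kappa p(P_H)$. In the same way,
$|w_{H'}(v)-w_Z(v)|\le12\kappa p(P'_{H'})$.
\end{proof}

Next we show that the probes identify the first terminal of a $T$-walk wherever
the potential is large compared with the price of the walk.

\begin{lemma}\label{lm:high}
Let $P$ be a $T$-walk from $s$, let $H$ separate $P$, and put $\eps:=p(P_H)$.
Suppose that a node $v$ of $P$ satisfies $y(v^+_H)\ge h\eps$, where $h\ge8$.
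Then for each node $u$ on the part of $P$ from $s$ to $v$:
\begin{itemize}
\item[\rm(i)] $y(u^-_X),\,y(u^+_X)\ge(h-4)\eps$ for every half $X\ni s$;
\item[\rm(ii)] $s\in L(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:lifts}, every lift of $P$ has price and slack at most $2\eps$.
Along a node arc or an edge arc, the potential rises by at most the slack of
the arc. Hence $y(u^\pm_H)\ge(h-2)\eps$.

Let $X\ne H$ be a half containing $s$. There is a lift of $P$ that starts in
layer $H\cap X$ and switches to $H$ at $u^-$, and another one that switches at
$u^+$. So both switch arcs $u^\pm_{H\cap X}\to u^\pm_H$ have price and slack at
most $2\eps$. With~\eqref{eq:mono} this gives
\[
y(u^\pm_X)\ge y(u^\pm_{H\cap X})\ge y(u^\pm_H)-2\eps\ge(h-4)\eps,
\]
which proves (i).

The probe $u^+_{H\cap X}\to u^+_H$ has price at most $2\eps$.
By~\eqref{eq:mono} and~\eqref{eq:anti}, the probe with which it is compared has
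slack
\[
y(u^+_H)-y(u^+_{H\cap\bar X})\ge y(u^+_H)-y(u^+_{\bar X})
=y(u^+_H)+y(u^-_X)\ge10\eps.
\]
The price of the latter probe therefore exceeds $2\eps$, and $s(u,H)\in X$.
This holds for every such $X$, so $s(u,H)=s$. Now (ii) follows from the
completeness of the lists.
\end{proof}

\subsection{Patching the layer lengths}

For each node $v$, choose a $T$-walk $P^v$ through $v$ and a half $H_v$
separating it so that the price $\theta(v):=p(P^v_{H_v})$ is minimum. Reversing
the walk and complementing the half if necessary, we assume that
\begin{equation}\label{eq:orient}
y(v^+_{H_v})\ge y(v^+_{\bar{H_v}}).
\end{equation}
Let $s_v$ be the first terminal of $P^v$. Call $v$ \emph{high} if
$y(v^+_{H_v})\ge8\theta(v)$. In this case $s_v\in L(v)$, by
Lemma~\ref{lm:high}. Define
\[
w(v):=\begin{cases}
w_{\{s_v\}}(v)&\mbox{if $v$ is high,}\\
w_{H_v}(v)&\mbox{otherwise,}
\end{cases}
\qquad\qquad l:=w-a.
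\]
By~\eqref{eq:wX}, $l$ satisfies part (i) of the proposition, and
\begin{equation}\label{eq:rel}
|w(v)-w_X(v)|\le2\kappa p(v)\le3\kappa w_X(v)\qquad\mbox{for each layer $X$ at
$v$.}
\end{equation}

\begin{lemma}\label{lm:w}
Let $P$ be a $T$-walk from $s$, let $H$ separate $P$, and put $\eps:=p(P_H)$.
Then for each node $v$ of $P$:
\begin{itemize}
\item[\rm(i)] $|w(v)-w_H(v)|\le36\kappa\eps$;
\item[\rm(ii)] if $y(v^+_H)\ge12\eps$, then $s\in L(v)$ and
$w(v)=w_{\{s\}}(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\theta(v)\le\eps$, so Lemma~\ref{lm:cross} gives
$|w_{H_v}(v)-w_H(v)|\le24\kappa\eps$. This proves (i) if $v$ is not high.
Suppose $v$ is high. By Lemma~\ref{lm:high}(ii), there are two lifts of $P^v$
that start in layer $\{s_v\}$ and switch to $H_v$, one at $v^-$ and the other
at $v^+$. Their slacks differ by $w(v)-w_{H_v}(v)$. By Lemma~\ref{lm:lifts},
this is at most $12\kappa\theta(v)$ in absolute value, and (i) follows.

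Now let $y(v^+_H)\ge12\eps$. By Lemma~\ref{lm:high}(i), $y(v^\pm_X)\ge8\eps$
for all halves $X\ni s$. By~\eqref{eq:anti}, $y(v^\pm_X)<0$ for all halves
$X\not\ni s$. So~\eqref{eq:orient} implies $s\in H_v$. Then
$y(v^+_{H_v})\ge8\eps\ge8\theta(v)$, and $v$ is high. Lemma~\ref{lm:high}(i),
applied to $P^v$, shows that $y(v^+_X)>0$ for all halves $X\ni s_v$. Each of
these halves must therefore contain $s$. Hence $s_v=s$, which proves~(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:patch}]
To prove (ii), let $P$ be a $T$-walk with nodes $s=v_1,\ldots,v_\nu=t$, let $H$
separate it, and put $\eps:=p(P_H)$. Write $y_h^\pm$ for $y((v_h)^\pm_H)$. The
entry, edge and exit arcs have positive slack, so
\[
y_1^->0,\qquad y_{h+1}^->y_h^+\quad(1\le h<\nu),\qquad y_\nu^+<0.
\]
Let $i$ be the least index with $y_i^+<12\eps$. Then $y_i^->0$. So the largest
index $j$ with $y_j^->-12\eps$ exists, and $j\ge i$.

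For $h<i$, Lemma~\ref{lm:w}(ii) gives $s\in L(v_h)$ and
$w(v_h)=w_{\{s\}}(v_h)$. For $h>j$, we have
$y((v_h)^+_{\bar H})=-y_h^-\ge12\eps$. Apply the same lemma to the reverse of
$P$ and the half $\bar H$. We get $t\in L(v_h)$ and
$w(v_h)=w_{\{t\}}(v_h)=w_{\Omega-\{t\}}(v_h)$.

Since $\{s\}\subset H\subset\Omega-\{t\}$, there is a lift $Q'$ of $P$ that
passes the nodes before $v_i$ in layer $\{s\}$, the nodes $v_i,\ldots,v_j$ in
layer $H$, and the remaining nodes in layer $\Omega-\{t\}$.
By~\eqref{eq:excess},
\begin{equation}\label{eq:middle}
w(P)-\lambda-\rho(Q')=\sum_{h=i}^j\bigl(w(v_h)-w_H(v_h)\bigr).
\end{equation}
By Lemma~\ref{lm:w}(i), the terms with $h\in\{i,j\}$ contribute at most
$72\kappa\eps$ in absolute value. If $i<j$, then summing the slacks along $P_H$
between $v_i$ and $v_j$ gives
\[
\sum_{i<h<j}w_H(v_h)\le y_i^+-y_j^-+\rho(P_H)\le26\eps.
\]
So by~\eqref{eq:rel}, the other terms of~\eqref{eq:middle} contribute at most
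$78\kappa\eps$. Also $|\rho(Q')-\eps|\le6\kappa\eps$, by Lemma~\ref{lm:lifts}.
Altogether,
\[
|w(P)-\lambda-\eps|\le156\kappa\eps<\eps/6.
\]
Since $\eps\le(1+6\kappa)p(Q)$ for every lift $Q$ of $P$, this proves (ii).

For a directed cycle $C$ in $\Gamma-r$, the sum of $w_X(v)$ over its node arcs
equals $\rho(C)\le(1+\kappa)p(C)$. Now (iii) follows from~\eqref{eq:rel}.

Finally, $y$ is computed by Theorem~\ref{th:mcf}. To find $\theta(v)$, $H_v$
and the two ends of $P^v$ for all $v$, it suffices to run Dijkstra's algorithm
from $r$ and to $r$ in the layer of each half, with the prices as arc lengths.
The total time is $m^{1+o(1)}$.
\end{proof}

\section{Half-integer optimal solutions}\label{sec:exact}

We now deduce Theorem~\ref{th:param} from Theorem~\ref{th:approx}.

\subsection{Constructing an optimal dual solution}\label{ssec:dual}

As in~\cite[Section 6.2]{BK12}, we use a linear system with two variables per
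inequality. Ours has size $O(m)$ and is built from an approximate dual solution
alone.

By Theorem~\ref{th:approx}, find a feasible $l$ with $c\cdot l\le\OPT+\frac14$,
and put $w:=a+l$. Let $d(v)$ be the least $w$-length of a path from a terminal
to $v$, the node $v$ itself not being counted. Let $\chi(v)$ be the first
terminal of such a path, with $\chi(s):=s$ for $s\in T$. Both are found by one
run of Dijkstra's algorithm. Consider the following program in variables
$d^-(v),d^+(v)$, where $\tilde l(v)$ abbreviates $d^+(v)-d^-(v)-a(v)$:
\begin{equation}\label{eq:lp}
\begin{array}{lll}
\mbox{minimize}&c\cdot\tilde l&\\[2pt]
\mbox{subject to}&\tilde l(v)\ge0&(v\in VG),\\
&d^-(s)\le0&(s\in T),\\
&d^-(v)\le d^+(u),\quad d^-(u)\le d^+(v)&(uv\in EG),\\
&d^+(u)+d^+(v)\ge\lambda&(uv\in EG,\ \chi(u)\ne\chi(v)).
\end{array}
\end{equation}

\begin{lemma}\label{lm:lp}
For each feasible solution to~\eqref{eq:lp}, the function $\tilde l$ is
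feasible for {\rm($D_\lambda$)}. The optimal value of~\eqref{eq:lp} is at most
$\OPT+\frac14$.
\end{lemma}

\begin{proof}
A $T$-path from $s$ to $t$ contains an edge $uv$ with $\chi(u)\ne\chi(v)$, say
with $u$ before $v$. Its part from $s$ to $u$ has $(a+\tilde l)$-length at
least $d^+(u)$, and its part from $v$ to $t$ has length at least $d^+(v)$. This
proves the first assertion.

For the second, take $d^-:=d$ and $d^+:=d+w$, so that $\tilde l=l$. The last
constraint holds because $d^+(u)+d^+(v)$ is the $w$-length of a $T$-walk from
$\chi(u)$ to $\chi(v)$. The other constraints are immediate.
\end{proof}

Program~\eqref{eq:lp} is solved by the doubling method of~\cite{HMNT93}. Call
a variable or its negative a \emph{literal}. Each constraint can be written as
$A+A'\ge h$, with literals $A,A'$ (possibly equal) and an integer $h$.
Introduce an unknown $z(A)$ for each literal, and replace this constraint by
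\[
z(A)-z(-A')\ge h\qquad\mbox{and}\qquad z(A')-z(-A)\ge h.
\]
In the objective, replace each variable $A$ by $(z(A)-z(-A))/2$. This
substitution maps solutions of the new system to solutions of the old one, and
$z(A):=A$ works in the other direction. Both maps preserve the objective.

The new program is dual to a min-cost flow problem of size $O(m)$. So
Theorem~\ref{th:mcf} gives an integer optimal $z$, and hence a half-integer
optimal solution to~\eqref{eq:lp}. By Lemma~\ref{lm:lp},
$\OPT\le c\cdot\tilde l\le\OPT+\frac14$. Both $\OPT$ and $c\cdot\tilde l$ are
half-integers, so they are equal. This proves the first half of
Theorem~\ref{th:param}.

\subsection{Computing the load function of an optimal multiflow}

Here we make the optimal load function unique by a random perturbation,
following~\cite{KS01,DS08}. First subdivide each edge $uv$ by a node of cost 0
and capacity $\min\{c(u),c(v)\}$. This does not change the problem, and now the
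node loads determine the edge loads. We keep the notation $G,n$ for the new
graph. Put
\[
C:=\max_vc(v),\qquad J:=4nC,\qquad I:=2J\,c(VG)+1.
\]
Choose $\zeta(v)\in\{1,\ldots,J\}$ independently and uniformly for $v\in VG$.
Let $a':=Ia+\zeta$ and $\lambda':=I\lambda$. Denote by $\Phi'$ and $\OPT'$ the
objective and the optimum for these data.

We have $\Phi'(F)=I\Phi(F)-\zeta\cdot\hat F$, and $0\le\zeta\cdot\hat F<I/2$
for feasible $F$. By Theorem~\ref{th:BK}, the half-integer maximizers of
$\Phi'$ are therefore exactly those half-integer maximizers of $\Phi$ that
minimize $\zeta\cdot\hat F$.

\begin{lemma}\label{lm:iso}
With probability at least $\frac12$, all half-integer maximizers of $\Phi'$
have the same load function $x^*$. In that case every feasible multiflow $F$
satisfies
\[
|\hat F(v)-x^*(v)|\le4C\,(\OPT'-\Phi'(F))\qquad\mbox{for all $v\in VG$.}
\]
\end{lemma}

\begin{proof}
Fix $v$ and the values of $\zeta$ at the other nodes. Consider the minimum of
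$\zeta\cdot\hat F$ over the half-integer maximizers of $\Phi$ as a function of
$\zeta(v)$. It is concave and piecewise linear, with slopes in
$\{0,\frac12,\ldots,C\}$. So it has at most $2C$ breakpoints. Two minimizers
can have different loads at $v$ only if $\zeta(v)$ is a breakpoint, which has
probability at most $2C/J=1/(2n)$. Summing over $v$ proves the first assertion.

Now change $a'(v)$ by $\pm1/(4C)$. The costs remain nonnegative, so the changed
problem has a half-integer optimum, by Theorem~\ref{th:BK}. A half-integer
feasible multiflow with load other than $x^*$ has $\Phi'\le\OPT'-\frac12$, and
the change affects differences of objective values by at most $\frac14$. Hence
the half-integer maximizers of $\Phi'$ remain optimal. Thus, for every feasible
$F$ and both signs,
\[
\Phi'(F)\mp\hat F(v)/(4C)\le\OPT'\mp x^*(v)/(4C).
\]
This is the second assertion.
\end{proof}

Apply Theorem~\ref{th:approx}(ii) to $a',\lambda'$ with $\eta:=1/(40C)$. If the
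event in Lemma~\ref{lm:iso} occurs, the output satisfies
$|x(v)-x^*(v)|\le(1+4C)\eta\le\frac18$. So rounding $x$ to the nearest
half-integers gives $x^*$.

\subsection{Constructing an optimal primal solution}

It remains to turn $x^*$ into a multiflow in compact form. We may assume that
$x^*\ne0$. Compute an optimal dual solution $l$ for $a',\lambda'$ as in
Subsection~\ref{ssec:dual}, and put $w:=a'+l>0$. Give each edge $uv$ the length
$\alpha_uw(u)+\alpha_vw(v)$, where $\alpha$ equals 1 at terminals and $\frac12$
elsewhere. The \emph{zone} of $s\in T$ consists of the nodes at distance less
than $\lambda'/2$ from $s$. A node at distance exactly $\lambda'/2$ from $T$ is
\emph{central}. The zones are pairwise disjoint and are found by Dijkstra's
algorithm.

By complementary slackness, all paths of an optimal multiflow are shortest
$T$-paths, of length $\lambda'$. By~\cite[Lemma 2.2]{BK12}, such a path from
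$s$ to $t$ has three parts. It first runs in the zone of $s$, with strictly
increasing distance from $T$. It then crosses to the zone of $t$, by one edge
or by two edges through a central node. Finally it runs in the zone of $t$,
with strictly decreasing distance from $T$.

The edge loads determined by $x^*$ come from a half-integer multiflow with this
structure. We regard each of them as a number of \emph{units} of size $\frac12$
and regroup the units as follows.

Each unit on an edge between two zones is called a \emph{link}. At a central
node, no zone accounts for more than half of the units on the incident edges.
List these units zone by zone, and within a zone edge by edge. Pair the $i$-th
unit of the first half of the list with the $i$-th unit of the second half.
Each pair joins two different zones and is also called a link. Links that use
the same edges are treated together, so there are $O(m)$ groups of links. The
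\emph{type} of a link between the zones of $s$ and $t$ is the first coordinate
in which $s$ and $t$ differ.

Orient the loaded edges inside each zone away from its terminal. At a
non-terminal node of a zone, the number of entering units equals the number of
leaving units plus the number of links ending there. Scan these nodes in order
of decreasing distance from $T$. At each node, hand the types of its leaving
units and links over to its entering units in any one-to-one way. Only the
number of units of each type on each edge is stored, so this takes $O(m\log k)$
operations.

The units of type $j$ now form an acyclic half-integer flow from the terminals
with $j$-th digit 0 to those with $j$-th digit 1, once the orientation is
reversed in the zones of the latter. These $\lceil\log_2k\rceil$ flows have
total load $x^*$. The load determines the objective, because
$\val(F)=\hat F(T)/2$. So they represent an optimal solution to ($N_\lambda$).

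Finally, we check the conservation laws, the capacities, and that the objective
equals $\OPT$, which is known from Subsection~\ref{ssec:dual}. If this check or
an earlier part of the construction fails, we repeat with a new $\zeta$. By
Lemma~\ref{lm:iso}, the expected number of trials is at most two, and each
takes $m^{1+o(1)}$ time. This completes the proof of Theorem~\ref{th:param},
and hence of Theorem~\ref{th:main}.

\end{document}
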